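# Coherence for path categories without the logical framework condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otten and Spadetto proved that path categories satisfying the logical framework (LF) condition are biequivalent to strict LF models of axiomatic $=$-types with extensional $\mathbb 1$- and $\Sigma$-types. We determine what holds without LF. A path category is equivalent to a strict model if and only if it is *uniform*: its maps act on paths naturally in their parameters. This gives a biequivalence with all strict models. Uniformity is strictly weaker than LF, and we exhibit a path category that fails it.

Up to homotopy, no hypothesis is needed. Strict models and strict morphisms have the same homotopy theory as arbitrary path categories, namely that of finitely complete $\infty$-categories. The same method shows that, for $=$-, $\mathbb 1$- and $\Sigma$-types, intensional type theory is Morita equivalent to axiomatic type theory, and hence conservative over it. Uniqueness of identity proofs is not assumed.

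## 1 Introduction and motivation

In *axiomatic type theory (ATT)* the computation rules are witnessed by terms of $=$-types, whereas *intensional type theory (ITT)* imposes them as definitional equalities. The path categories of Van den Berg and Moerdijk [BM18] give ATT a compact semantics, in which $=$-types are path objects. However, a path category determines its type formers only up to equivalence, and the syntax needs them to commute with substitution on the nose.

Otten and Spadetto [OS26] close this gap under the LF condition of Lumsdaine and Warren [LW15], which asks for certain categorical dependent exponents. Their coherence theorem is a biequivalence
$$\mathsf{PathCat}^{\mathsf{structured,LF}}\simeq\mathsf{DispCat}^{\mathsf{strict,LF,root}}_{=_{\mathsf{axi}},\mathbb 1_{\mathsf{ext}},\Sigma_{\mathsf{ext}}}.$$
The condition restricts both sides, and it is foreign to a type theory without function types. For example, it excludes every non-zero additive path category. We remove it in two ways:

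| Syntax | Semantics | Comparison |
|---|---|---|
| all rooted strict models, weak morphisms | uniform path categories | biequivalence |
| all contextual strict models, strict morphisms | all path categories | equivalence of homotopy theories |

**Our contribution.** There are three main results.

- **(a)** We characterise the path categories that are equivalent to strict models (Theorem 5). The class contains the LF, finitely complete and additive examples (Proposition 6), but not every path category (Theorem 7). So the biequivalence cannot be extended any further.
- **(b)** We prove a coherence theorem with no side condition: the forgetful functor from strict models to path categories has a homotopy inverse (Theorem 14). It follows that ATT is an internal language for finitely complete $\infty$-categories (Corollary 16).
- **(c)** We show that adding the definitional $\beta$-rules for $=$, $\mathbb 1$ and $\Sigma$, and the $\eta$-rules for $\mathbb 1$ and $\Sigma$, is conservative (Theorem 17).

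We do not treat $\Pi$-types or universes.

**Related work.** The closest strictification results are due to Bocquet [Boc22]. He generalises LF to a sufficient condition phrased by familial representability. He also shows that every individual weak model receives a trivial fibration from a strict one. Our condition in (a) is necessary as well as sufficient, and (b) compares morphisms and all higher homotopies as well as objects.

For intensional $=$-types, the relation to finitely complete $\infty$-categories was conjectured by Kapulkin and Lumsdaine [KL18]. It was proved for tribes by Kapulkin and Szumiło [KS19] and for strict models by Nguyen and Uemura [NU22]. Extensions to richer type formers appear in [Che25, Mar26, Int26]. These works use a definitional $\beta$-rule for $=$, and the new part of (b) is the axiomatic case.

Conservativity of that rule was asked about at TYPES 2017; see [Boc23], which develops general criteria. The conservativity theorems of [BW19, KLi23, Spa23] assume uniqueness of identity proofs or restrict to h-sets, and Isaev [Isa18] treats the unit type. To our knowledge, (c) is the first answer for $=$, $\mathbb 1$ and $\Sigma$ without such a restriction.

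Our proofs borrow local universes from [LW15], cellular replacement from [KL18, Boc22], and tribes of fibrant presheaves from [KS19]. Presheaves on a Grothendieck construction are also used to strictify diagrams in [Mar26].

**Structure of the paper.** Sections 2 and 3 recall strict models and path categories. Section 4 proves the biequivalence and its sharpness. Section 5 states a relative strictification theorem, from which Section 6 derives coherence and conservativity. The arguments involving simplicial presheaves are given in full in the appendices.

## 2 Syntax and strict models

We assume the axiom of choice, so every path category can be structured. Models and path categories are small unless stated otherwise.

We present strict models as *categories with families (CwFs)*, writing $p_A:\Gamma.A\to\Gamma$ for display maps and $A[\sigma]$ for re-indexing. A CwF is *contextual* if every context is a telescope over the terminal object in a unique way. The closed telescopes of any CwF form a contextual CwF, its *core*.

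A *pseudomorphism* is a functor with natural actions on types and terms that preserves the terminal object and context extension up to the canonical isomorphisms. A pseudomorphism $F$ induces a strict morphism $F'$ of cores, together with isomorphisms $\theta_\Gamma:F'\Gamma\cong F\Gamma$, by the recursion $F'(\Gamma.A)=F'\Gamma.(FA)[\theta_\Gamma]$. This construction respects identities and composition.

Each of our type formers has a formation rule and a *constructor*:
$$(a,\mathsf{refl}_a):\Gamma\to\Gamma.A.\mathsf{Id}_A(a,-),\qquad \Gamma\to\Gamma.\mathbb 1,\qquad \mathsf{pair}:\Gamma.A.B\to\Gamma.\Sigma_AB.$$
Given a constructor $c:\Delta\to\Theta$, a type $C$ over $\Theta$ and a term $d$ of $C[c]$, elimination provides terms
$$\mathsf{ind}_d:C,\qquad \beta_d:\mathsf{Id}_{C[c]}(\mathsf{ind}_d[c],d).$$
So path induction is based, as in [OS26]. All these operations are strictly stable under re-indexing.

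With no further equations, the type former is *axiomatic*. It is *intensional* if $\mathsf{ind}_d[c]=d$ and $\beta_d=\mathsf{refl}$. It is *extensional* if moreover $\mathsf{ind}_{e[c]}=e$, which for $\mathbb 1$ and $\Sigma$ amounts to $c$ being invertible.

A *theory* $T$ declares $=$ to be axiomatic or intensional, and each of $\mathbb 1$ and $\Sigma$ to be axiomatic, intensional or extensional. We write $T\le T'$ if $T'$ has all the equations of $T$. The contextual $T$-models, with the morphisms that preserve everything strictly, form a category $\mathsf{Mod}_T$. It is essentially algebraic, so it has limits and free constructions.

A strict morphism of contextual CwFs is *surjective* if it is surjective on the types over each context and on the terms of each type. A contextual CwF, or a $T$-model, is *cellular* if it is built from the initial one by freely adjoining types and terms, possibly transfinitely often. Cellular objects lift against surjective morphisms of their category. The small object argument gives every contextual CwF $X$ a surjection $\varepsilon:QX\to X$ from a cellular one, naturally in $X$.

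Finally, a CwF $X$ extends to a CwF $\widehat X$ on its presheaves, or on its simplicial presheaves. A type over $K$ is a map $A:K\to\mathsf{Ty}$, and $K.A$ is the pullback of $\mathsf{Tm}\to\mathsf{Ty}$. Strictly stable type formers extend to $\widehat X$ by applying them at each element of $K$.

## 3 Path categories

A *clan* is a category with a terminal object and a class of *fibrations* ($\twoheadrightarrow$). This class contains the isomorphisms and the maps to $1$, and is closed under composition and under pullback along any map.

A *path category* is a clan with a class of *equivalences* that contains the isomorphisms and satisfies 2-out-of-6. We require that trivial fibrations (fibrations that are equivalences) are stable under pullback and have sections. We also require that every diagonal factors as an equivalence $r:A\to PA$ followed by a fibration $(s,t):PA\twoheadrightarrow A\times A$.

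We use the following results of [BM18].

- **(P1)** Every map factors as a section of a trivial fibration followed by a fibration. The fibrations over $\Gamma$ form a path category, with path objects $P_\Gamma A$, and re-indexing preserves its equivalences. Equivalences are stable under pullback along fibrations.
- **(P2)** Homotopy $\simeq$ is a congruence, and the equivalences are exactly the maps that become invertible in $\mathrm{Ho}\,\mathcal C=\mathcal C/{\simeq}$.
- **(P3)** A square from an equivalence to a fibration has a diagonal for which the lower triangle commutes and the upper one commutes up to fibrewise homotopy.
- **(P4)** If $p$ is a fibration and $pf\simeq g$, then $pf'=g$ for some $f'\simeq f$.

We add one consequence.

- **(P5)** A clan carries at most one path category structure.

Indeed, by (P3) the path objects of two such structures map to each other over $A\times A$. So the homotopy relations agree, and (P2) applies.

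A functor is *exact* if it preserves fibrations, trivial fibrations, pullbacks of fibrations and the terminal object. It then preserves equivalences. Exact functors and natural transformations form the 2-category $\mathsf{PathCat}$. A *weak equivalence* is an exact functor that induces an equivalence of homotopy categories.

A *tribe* is a clan in which every map factors as an anodyne map followed by a fibration, and anodyne maps are stable under pullback along fibrations. Here *anodyne* means having the left lifting property against all fibrations. Every tribe is a path category [KS19, Section 2].

For a contextual CwF $X$, let $|X|$ be the clan whose fibrations are the maps isomorphic to composites of display maps.

**Theorem 1** ([Ber18, Section 6], [OS26, Section 6]). *If $X$ has axiomatic $=$-types, then $|X|$ is a path category in which they are path objects. Morphisms that preserve the $=$-types are exact. The constructors of axiomatic $=$-, $\mathbb 1$- and $\Sigma$-types are equivalences.*

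Conversely, a path category $\mathcal C$ has a CwF $\mathcal C_!$ of *local universes* [LW15]. A type over $\Gamma$ is a fibration $E\twoheadrightarrow V$ with a map $\chi:\Gamma\to V$. Its terms are the lifts of $\chi$, and re-indexing is precomposition.

## 4 From uniform path categories to strict models and back

In a strict model, the action of a term on paths commutes with substitution. This turns out to be the only obstruction to strictification.

**Definition 2** (Uniform path category). A path category is *uniform* if, for every fibration $A\twoheadrightarrow V$ and object $B$, there is an operation that sends maps $\Gamma\to V$ and $f:\Gamma\times_VA\to B$ to a homotopy
$$\mathsf{ap}(f):\Gamma\times_VP_VA\to PB\qquad\text{from } f(1\times s)\text{ to } f(1\times t),$$
such that $\mathsf{ap}(f(\sigma\times1))=\mathsf{ap}(f)(\sigma\times1)$ for all $\sigma:\Delta\to\Gamma$ over $V$.

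Each individual homotopy exists, since its endpoints agree on the equivalence $1\times r$. So only naturality is being required. Any two path objects map to each other compatibly with $(s,t)$. Hence uniformity does not depend on their choice, and it is invariant under equivalence in $\mathsf{PathCat}$.

**Proposition 3.** *A rooted strict model of axiomatic $=$-types and extensional $\mathbb 1$- and $\Sigma$-types is uniform.*

*Proof.* Every fibration is isomorphic to a display map. So we may take $A$ to be a type over $V$, take $B$ to be a closed type, and use $=$-types as path objects. Then $f$ is a term of $B$ in context $\Gamma,x:A$. In this context, apply based path induction to the type $f(x)=f(x')$ and the term $\mathsf{refl}_{f(x)}$. This defines $\mathsf{ap}(f)$, and strict stability gives naturality. ∎

**Proposition 4.** *A uniform path category $\mathcal C$ is equivalent in $\mathsf{PathCat}$ to a contextual strict model of axiomatic $=$-types and extensional $\mathbb 1$- and $\Sigma$-types.*

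*Proof.* We first give $\mathcal C_!$ strictly stable $=$-types. For a type with local universe $E\twoheadrightarrow V$, let $\mathsf{Id}(a,a')$ have local universe $P_VE\twoheadrightarrow E\times_VE$ and classifying map $(a,a')$. Put $\mathsf{refl}_a=ra$. For elimination we make two choices that depend only on local universes.

First, view $T=P_VE$ as a trivial fibration over $E$ via $s$. Then $P_ET\to T\times_ET$ is a trivial fibration, so we can choose a fibrewise homotopy $\kappa:T\to P_ET$ from $rs$ to $1_T$.

Second, for a fibration $q:F\twoheadrightarrow W$, put $L=F\times_{q,s}PW$ and $L'=PW\times_{t,q}F$. By (P3), choose a transport map $\tau:L\to F$ with $q\tau(e,\omega)=t\omega$ and $\tau(1,rq)\simeq1$. It is an equivalence by 2-out-of-3. Consider
$$Z=L\times_{\tau,s}P_WF\longrightarrow L',\qquad(e,\omega,h)\mapsto(\omega,th).$$
This map factors through $L\times_{PW}L'$ as a pullback of $P_WF\to F\times_WF$ followed by a pullback of $q$, so it is a fibration. Composing it with the equivalences $(1,r\tau):L\to Z$ and $L'\to F$ gives $\tau$, so it is trivial. Choose a section. It assigns to $(\omega,e')$ an element $e$ over $s\omega$ and a fibrewise path from $\tau(e,\omega)$ to $e'$.

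Now let $a:\Gamma\to E$ be a term. The constructor is $c=(1,ra):\Gamma\to\Gamma\times_ET$, a section of the projection $\pi$. The type to eliminate into consists of some $q:F\twoheadrightarrow W$ and $f:\Gamma\times_ET\to W$. We are also given $d:\Gamma\to F$ over $fc$. The map
$$H=\mathsf{ap}(f)(1\times\kappa):\Gamma\times_ET\to PW$$
is a homotopy from $fc\pi$ to $f$. Apply the chosen section to $(Hc,d)$. This gives $d':\Gamma\to F$ over $fc$ and a fibrewise homotopy $\beta_d$ from $\tau(d',Hc)$ to $d$. Put $\mathsf{ind}_d=\tau(d'\pi,H)$. It lies over $f$, and $\mathsf{ind}_d\,c=\tau(d',Hc)$, so $\beta_d$ has the required type. Both terms are natural in $\Gamma$ because $\mathsf{ap}$ is.

Next, take the telescopes of $\mathcal C_!$ as the new types. The empty telescope and concatenation are strictly stable extensional $\mathbb 1$- and $\Sigma$-types. That $=$-types extend to telescopes is due to Bocquet [Boc23]; we include a short argument.

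For each presheaf $K$, the telescopes of $\widehat{\mathcal C_!}$ over $K$ form a path category by Theorem 1, and re-indexing in $K$ is exact. Take for $K$ the presheaf of telescopes of length $n$. A path object of the generic telescope defines $\mathsf{Id}$ and $\mathsf{refl}$ naturally. Now take for $K$ the presheaf of premises $(A,a,C,d)$ of the elimination rule, with $A$ and $C$ of fixed lengths. Over this $K$, the telescope $\mathsf{Id}_A$ is still a path object, so the based constructor is an equivalence. Hence (P3) provides $\mathsf{ind}$ and $\beta$ for the generic premise, and so naturally for all premises.

The core of the resulting CwF is the required model. It is equivalent to $\mathcal C$ because every fibration, including $\Gamma\to1$, is a local universe for itself. ∎

**Theorem 5** (Biequivalence without LF). *A path category is equivalent to a rooted strict model of axiomatic $=$-types and extensional $\mathbb 1$- and $\Sigma$-types if and only if it is uniform. The forgetful 2-functor is a biequivalence*
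$$\mathsf{DispCat}^{\mathsf{strict,root}}_{=_{\mathsf{axi}},\mathbb 1_{\mathsf{ext}},\Sigma_{\mathsf{ext}}}\simeq\mathsf{PathCat}^{\mathsf{uniform}}$$
*onto the full sub-2-category of uniform path categories.*

*Proof.* A strict display map category is a CwF whose types are the strict display maps. Conversely, a contextual CwF is a rooted strict display map category. So the first claim follows from Propositions 3 and 4.

The 1-cells and 2-cells between strict models are by definition those between the underlying weak models. By the isomorphism $\mathsf{PathCat}\cong\mathsf{DispCat}^{\mathsf{root}}_{=_{\mathsf{axi}},\mathbb 1_{\mathsf{ext}},\Sigma_{\mathsf{ext}}}$ of [OS26, Section 5], these are the exact functors and the natural transformations. So the forgetful 2-functor is an isomorphism on hom-categories. ∎

**Proposition 6.** *The following path categories are uniform:*

1. *those that satisfy LF;*
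2. *finitely complete categories, with all maps as fibrations and the isomorphisms as equivalences;*
3. *those whose underlying category is additive.*

*A non-zero additive path category never satisfies LF.*

*Proof.* (1) The pairs $(\Gamma\to V,f)$ are represented by the dependent exponent $\Pi_A(A\times B)$. Choose $\mathsf{ap}$ for the universal pair and extend by naturality.

(2) Take trivial path objects and $\mathsf{ap}(f)=f$.

(3) Let $k:F\to A$ be the kernel of $A\twoheadrightarrow V$, and write $t-s=k\delta$ with $\delta:P_VA\to F$. Since $\delta r=0$, we can choose for every $g:F\to B$ a homotopy $h_g$ from $0$ to $g\delta$. For $f$ as in Definition 2, the map $g=f\circ(0,k)$ is unchanged by substitution. So
$$\mathsf{ap}(f)=rf(1\times s)+h_g\pi$$
is natural, where $\pi$ is the projection to $P_VA$. Its source is $f(1\times s)$ and its target is $f(1\times s)+g\delta\pi=f(1\times t)$.

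For the last claim, LF provides exponentials, and then $\mathcal C(A,B)\cong\mathcal C(0,B^A)=0$ for all $A$ and $B$. ∎

By (1), restricting Theorem 5 to LF objects and LF-preserving functors recovers the biequivalence of [OS26]. By (2), the theorem also covers the finitely complete categories of Clairambault and Dybjer [CD14]. An example of (3) is given by the finite-dimensional modular representations of a finite group, with surjections and stable equivalences.

**Theorem 7.** *There is a path category, and even a tribe, that is not uniform.*

*Proof.* The example is a concrete form of pseudo-equivalence relations in $\mathbb Z/2$-sets; compare the exact completions of [BM18].

An object is a finite set $X$ with an involution $\sigma$, a $\sigma$-invariant equivalence relation $\sim$, and an equivalence relation $\approx$ on the fixed set $X^\sigma$ that is contained in $\sim$. Morphisms are equivariant maps that preserve both relations. Finite limits are computed on underlying sets, with componentwise relations.

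Each object has two underlying setoids, $(X,\sim)$ and $(X^\sigma,\approx)$. Call $f$ an *equivalence* if it is bijective on equivalence classes in both. Call it a *fibration* if, in both, every element related to some $f(x)$ is the image of an element related to $x$. The clan axioms and 2-out-of-6 are immediate.

A map is a trivial fibration exactly when, in both setoids, it is surjective and reflects the relation. This is stable under pullback. To find a section, choose a fixed preimage of each fixed point and an equivariant preimage of each free orbit. The section preserves the relations because the map reflects them.

For path objects, give $\{-1,0,1\}$ the involution $z\mapsto-z$ and put
$$PX=\{(x,y,z)\in X\times X\times\{-1,0,1\}\mid x\sim y,\text{ and }x\approx y\text{ if the triple is fixed}\}.$$
Two triples are related when their first components are. Then $s$ is a trivial fibration with section $r(x)=(x,x,0)$. The map $(s,t)$ is a fibration: use $z=1$ to lift $\sim$, and $z=0$ to lift $\approx$. So we have a path category.

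To see that it is a tribe, consider a lifting problem with an injective equivalence $w$ on the left and $d$ on top. For $y$ outside the image of $w$, choose $x$ with $wx\sim y$, and lift $y$ to an element related to $dx$. Use $\approx$ when $y$ is fixed, and make the choices equivariantly. This solves the problem. By (P1) and the retract argument, the anodyne maps are therefore exactly the injective equivalences. The tribe axioms now follow from (P1).

It remains to refute uniformity. Let $A$ and $B$ both be $\{0,1\}$ with trivial involution and total $\sim$. Let $\approx$ be total on $A$ and discrete on $B$. Let $\Gamma$ be a free orbit with discrete $\sim$, and take $V=1$.

The projection $f:\Gamma\times A\to B$, $(\gamma,x)\mapsto x$, is a morphism because its domain has no fixed points. The involution is a morphism $\sigma:\Gamma\to\Gamma$, and $f(\sigma\times1)=f$. Suppose that $\mathsf{ap}$ exists, and put $H(\gamma)=\mathsf{ap}(f)(\gamma,(0,1,0))$. Naturality gives $H(\sigma\gamma)=H(\gamma)$, and equivariance gives $H(\sigma\gamma)=\sigma H(\gamma)$. So $H(\gamma)$ is a fixed point of $PB$ over $(0,1)$. This forces $0\approx1$ in $B$, a contradiction. ∎

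## 5 Split path categories

By Theorem 7, a coherence theorem for all path categories must allow weak equivalences. From now on we regard $\mathsf{PathCat}$ as a 1-category with weak equivalences.

A functor that preserves weak equivalences is a *homotopy equivalence* if there is such a functor in the other direction, with both composites connected to the identities by zigzags of natural weak equivalences. It then induces an equivalence of the $\infty$-categorical localisations, which we denote by $(-)_\infty$.

**Definition 8** (Split path category). A *split path category* is a contextual CwF $X$ such that $|X|$ is a path category and every map $\Delta\to\Gamma$ factors as an equivalence $\Delta\to\Gamma.A$ followed by $p_A$. We write $\mathsf{Spl}$ for the category of these and the strict exact morphisms.

Every $T$-model is a split path category. Indeed, by Theorem 1 a telescope $\Omega$ over $\Gamma$ is equivalent over $\Gamma$ to its iterated sum $\Sigma\Omega$, where the empty sum is $\mathbb 1$.

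**Proposition 9.** *The functor $|-|:\mathsf{Spl}\to\mathsf{PathCat}$ is a homotopy equivalence.*

*Proof.* Let $K\mathcal C$ be the core of $\mathcal C_!$. Exact functors act on local universes as pseudomorphisms, so $K$ is a functor to $\mathsf{Spl}$. The comparisons $e_{\mathcal C}:|K\mathcal C|\to\mathcal C$ are equivalences in $\mathsf{PathCat}$, pseudonatural in $\mathcal C$. The category of triples $(\Gamma,c,e_{\mathcal C}\Gamma\cong c)$ is therefore strictly functorial in $\mathcal C$. Its two projections are natural weak equivalences.

For $X$ in $\mathsf{Spl}$, let $X'$ be the CwF on $|X|$ whose types over $\Gamma$ are the triples $(V,A\in\mathsf{Ty}(V),\chi:\Gamma\to V)$. Sending a triple to $A[\chi]$ or to $(p_A,\chi)$ gives pseudomorphisms $X\leftarrow X'\to|X|_!$ over the identity functor. On cores, they give natural weak equivalences that connect $X$ with $K|X|$. ∎

The next notion adapts the fibrations between fibration categories and between tribes used in [KS19]; see also [Hen16].

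**Definition 10** (Lifting morphism). A morphism $p:Y\to N$ of $\mathsf{Spl}$ is *lifting* if it satisfies the following conditions.

- **(L1)** For $f:\Delta\to\Gamma$ in $Y$, every factorisation of $pf$ as in Definition 8 is the image of such a factorisation of $f$.
- **(L2)** For a trivial fibration $f$ in $Y$, every section of $pf$ is the image of a section of $f$.

**Lemma 11.**

1. *If $q:Y\to X$ is surjective and $X$ is in $\mathsf{Spl}$, then so is $Y$, and $q$ is a weak equivalence that reflects equivalences.*
2. *Lifting morphisms are closed under composition and under pullback along morphisms of $\mathsf{Spl}$. The equivalences of such a pullback are the componentwise ones.*
3. *A lifting weak equivalence is surjective.*

*Proof.* (1) By induction on length, $q$ lifts telescopes and their sections. Call a map of $Y$ an equivalence if its image is one. Factorisations and sections of trivial fibrations then lift from $X$, so $Y$ is in $\mathsf{Spl}$. Contexts, maps and homotopies also lift, so $\mathrm{Ho}\,q$ is an equivalence.

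(2) Composition is clear. Give $X\times_NY$ the componentwise equivalences. To factor a map or to split a trivial fibration, do so in $X$ and lift the image along $p:Y\to N$. This shows both that the pullback is in $\mathsf{Spl}$ and that its projection to $X$ is lifting.

(3) Let $B$ be a type over $p\Gamma$. Since $\mathrm{Ho}\,p$ is an equivalence, there are $f:\Delta\to\Gamma$ and an equivalence $c:p\Delta\to p\Gamma.B$ with $p_Bc\simeq pf$. By (P4) we may assume $p_Bc=pf$, and then (L1) lifts $B$.

Now let $b$ be a term of $pA$. Factor it through an equivalence $c:p\Gamma\to p\Gamma.pA.B$, and lift $B$ to a type $B'$. By (P2), $p$ reflects equivalences, so $\Gamma.A.B'\to\Gamma$ is a trivial fibration. By (L2) the section $c$ lifts, and its first component lifts $b$. ∎

The central technical result strictifies a path category *over* a given strict model.

**Theorem 12** (Relative strictification). *Let $X$ be a split path category that is cellular as a CwF, let $N$ be a $T$-model, and let $\varphi:X\to N$ be a morphism of $\mathsf{Spl}$. Then $\varphi$ factors as*
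$$X\xrightarrow{\ e\ }G\xrightarrow{\ p\ }N,$$
*where $G$ is a $T$-model, $e$ is a weak equivalence in $\mathsf{Spl}$, and $p$ is a lifting morphism of $T$-models.*

The proof is in Appendix B. A context of $G$ is a context of $N$ embedded in a fibrant simplicial presheaf that represents an object of $X$. The type formers of $N$ are extended along these embeddings.

## 6 Strictification and coherence

Fix a theory $T$. Call a telescope $\Omega$ over $\Gamma$ *trivial* if $\Gamma.\Omega\to\Gamma$ is an equivalence. In a $T$-model, write $W(\Omega)$ for the type
$$\Gamma,\ x:\Sigma\Omega,\ x':\Sigma\Omega\ \vdash\ x=x'.$$
If $\Omega$ is trivial, then so is $W(\Omega)$, by 2-out-of-3. Conversely, if $\Omega$ has a section and $W(\Omega)$ has a term, then $\Gamma.\Sigma\Omega\to\Gamma$ is a homotopy equivalence, so $\Omega$ is trivial.

Let $X$ be a cellular split path category. Let $\Lambda=(\Omega_\lambda)_\lambda$ be a family of trivial telescopes of $X$ in which each trivial telescope occurs at least once. Define $S(X,\Lambda)$ to be the $T$-model freely generated by the CwF $X$ and a term $h_\lambda$ of $W(\Omega_\lambda)$ for each $\lambda$.

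**Lemma 13.** *The canonical morphism $\iota:X\to S(X,\Lambda)$ is a weak equivalence.*

*Proof.* Trivial telescopes have sections in $X$, so the terms $h_\lambda$ ensure that $\iota$ preserves trivial fibrations. Hence $\iota$ is exact, and Theorem 12 factors it as $pe$.

Each $W(e\Omega_\lambda)$ is trivial in $G$, so $h_\lambda$ lifts along $p$ by (L2). These lifts define a morphism of $T$-models $k:S(X,\Lambda)\to G$ with $k\iota=e$. By freeness, $pk=1$. Since $k\iota$ and $pk$ are weak equivalences, so is $\iota$, by 2-out-of-6. ∎

**Theorem 14** (Coherence for all path categories). *For every theory $T$, the forgetful functor $\mathsf{Mod}_T\to\mathsf{PathCat}$ is a homotopy equivalence.*

*Proof.* By Proposition 9, it suffices to treat $\mathsf{Mod}_T\to\mathsf{Spl}$. By Lemma 11(1), $Q$ restricts to a functor on $\mathsf{Spl}$. Let $\Lambda_X$ list each trivial telescope of $QX$ once. Then $SX=S(QX,\Lambda_X)$ is functorial in $X$, and we have natural weak equivalences
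$$X\leftarrow QX\to SX.$$
In particular, $S$ preserves weak equivalences.

For a $T$-model $M$, let $\Lambda'_M$ be the family indexed by the pairs $(\Omega,h)$, where $\Omega$ is a trivial telescope of $QM$ and $h$ is a term of $W(\varepsilon\Omega)$ in $M$. Every trivial telescope occurs in it. We obtain a zigzag in $\mathsf{Mod}_T$, natural in $M$:
$$S(QM,\Lambda_M)\to S(QM,\Lambda_M\sqcup\Lambda'_M)\leftarrow S(QM,\Lambda'_M)\to M.$$
The last morphism extends $\varepsilon$ and sends the generator indexed by $(\Omega,h)$ to $h$. All three morphisms commute with the weak equivalences out of $QM$, so they are weak equivalences. ∎

To identify this homotopy theory, we compare path categories with tribes. Let $\mathsf{Trb}$ be the category of tribes and exact functors that preserve anodyne maps. The following is proved in Appendix B.

**Proposition 15.** *Every small diagram in $\mathsf{PathCat}$ is connected by a span of natural weak equivalences to a diagram in $\mathsf{Trb}$.*

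**Corollary 16** (Internal language). *For every theory $T$, there are equivalences*
$$(\mathsf{Mod}_T)_\infty\simeq\mathsf{PathCat}_\infty\simeq\mathsf{Lex}_\infty,$$
*where $\mathsf{Lex}_\infty$ is the $\infty$-category of small finitely complete $\infty$-categories and left exact functors.*

*Proof.* The forgetful functor from tribes to fibration categories induces an equivalence of localisations [KS19], and fibration categories present $\mathsf{Lex}_\infty$ [Szu17]. That functor factors through $\mathsf{PathCat}$. So $u:\mathsf{Trb}_\infty\to\mathsf{PathCat}_\infty$ has a retraction $\ell$, and it suffices to show that $u$ is an equivalence.

Let $I\subseteq\mathsf{PathCat}$ be a small full subcategory. By Proposition 15, the functor $\iota:I_\infty\to\mathsf{PathCat}_\infty$ factors through $u$ up to equivalence. Hence $u$ is essentially surjective and $u\ell\iota\simeq\iota$.

Localisation commutes with filtered colimits. So any finitely many homotopy classes in a mapping space of $\mathsf{PathCat}_\infty$ come from a single $I_\infty$. It follows that $\ell$ is injective on the components and on all homotopy groups of mapping spaces. Since $\ell u\simeq1$, the functor $u$ is fully faithful. ∎

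Now let $T\le T'$. The inclusion $\mathsf{Mod}_{T'}\subseteq\mathsf{Mod}_T$ has a left adjoint $F$, which imposes the additional equations. A cellular $T$-model $M$ is the syntax of $T$ over a signature of type and term constants, and $FM$ is the syntax of $T'$ over the same signature.

**Theorem 17** (Conservativity). *For every cellular $T$-model $M$, the unit $\eta:M\to FM$ is a weak equivalence. That is, $T\le T'$ is a Morita equivalence in the sense of [Isa18]. In particular, a type of $M$ that has a term in $FM$ already has one in $M$.*

*Proof.* Apply Theorem 12 for $T'$ to $\eta\varepsilon$, obtaining $QM\xrightarrow{e}G\xrightarrow{p}FM$. The pullback $M\times_{FM}G$ is a $T$-model. By Lemma 11(2) and (P5), its projection to $M$ is lifting and $(\varepsilon,e)$ is exact. Apply Theorem 12 for $T$ to $(\varepsilon,e)$, obtaining
$$QM\to G'\to M\times_{FM}G.$$
By 2-out-of-3, both $G'\to M$ and $G'\to G$ are weak equivalences. The first is lifting, and therefore surjective by Lemma 11(3). Since $M$ is cellular, it has a section in $\mathsf{Mod}_T$.

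Composing this section with $G'\to G$ gives a weak equivalence of $T$-models $w:M\to G$ with $pw=\eta$. Its transpose $k:FM\to G$ satisfies $k\eta=w$ and $pk=1$. By 2-out-of-6, $\eta$ is a weak equivalence.

Finally, suppose that $\eta(p_A)$ has a section. Then $p_A$ has a section in $\mathrm{Ho}\,M$, and (P4) turns it into a term. ∎

## 7 Conclusion

Up to equivalence of categories, a path category can be strictified exactly when it is uniform. Up to weak equivalence, all path categories can be strictified, together with their morphisms. The resulting homotopy theory does not depend on which computation rules are definitional.

It remains to extend Theorem 12 to $\Pi$-types and universes. The proof of Theorem 17 is formal given that result, so this is the step to generalise for conservativity in richer theories.

## A Path categories inside simplicial presheaves

We use three standard facts about localisation.

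- **(H1)** The localisation $\mathcal C_\infty$ of a path category at its equivalences has finite limits. The functor $\mathcal C\to\mathcal C_\infty$ preserves the terminal object and pullbacks of fibrations, and exact functors induce left exact functors [Cis19, Section 7.5].
- **(H2)** Take a Grothendieck fibration with marked arrows in its fibres that are preserved by re-indexing. Localising at these arrows gives a cartesian fibration whose fibres are the localised fibres, and cartesian arrows remain cartesian [Hin16, Proposition 2.1.4].
- **(H3)** Let $W$ be a set of arrows of a small category $\mathcal G$. The left Bousfield localisation at $W$ of the injective model structure on simplicial presheaves is simplicial and left proper, and its cofibrations are the monomorphisms. It presents the $\infty$-presheaves on $\mathcal G[W^{-1}]$, compatibly with the Yoneda embeddings [Lur09, 4.2.4.4 and A.3.7].

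Let $D:I\to\mathsf{PathCat}$ be a small diagram, and write $uc$ for $D(u)(c)$. For $i\in I$, let $\mathcal G_i$ have as objects the pairs $(u:i\to j,\ d\in D_j)$. A morphism $(u',d')\to(u,d)$ consists of an arrow $w$ with $wu=u'$ and a map $d'\to wd$. Let $W$ consist of the morphisms where $w$ is an identity and $d'\to d$ is an equivalence.

Let $\mathcal M_i$ be the model category given by (H3). Define $y_i:D_i\to\mathcal M_i$ by
$$(y_ic)(u,d)=D_j(d,uc),$$
so that $y_ic$ is represented by $(1_i,c)$. For $a:i\to i'$, let $\rho_a:\mathcal M_i\to\mathcal M_{i'}$ be restriction along $(u,d)\mapsto(ua,d)$. This is strictly functorial in $a$, and $\rho_ay_ic=y_{i'}(ac)$.

Let $R_i\subseteq\mathcal M_i$ be the full subcategory of fibrant objects that are weakly equivalent to some $y_ic$. The categories in this appendix may be large; we cut them down in Appendix B.

**Lemma 18.**

1. *The functor $y_i$ preserves the terminal object and pullbacks of fibrations. It sends equivalences to weak equivalences and these pullbacks to homotopy pullbacks. It is fully faithful on homotopy categories.*
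2. *The functor $\rho_a$ is right Quillen. If $\xi:y_ic\to m$ is a weak equivalence with $m$ fibrant, then so is $\rho_a\xi$.*
3. *Each $R_i$ is a tribe whose equivalences are the weak equivalences, and $\rho_a$ restricts to a morphism of tribes.*

*Proof.* (1) The strict preservation claims follow from the formula for $y_i$. Applying (H2) to $\mathcal G_i\to(i/I)^{\mathrm{op}}$ gives
$$\mathrm{Map}_{\mathcal G_i[W^{-1}]}\big((u,d),(1_i,c)\big)\simeq\mathrm{Map}_{(D_j)_\infty}(d,uc).\tag{$*$}$$
By (H1) and (H3), $y_i$ therefore induces a fully faithful left exact functor $(D_i)_\infty\to(\mathcal M_i)_\infty$. This gives the other claims.

(2) The left adjoint of $\rho_a$ sends $m$ to $(u,d)\mapsto\coprod_{u'a=u}m(u',d)$. It preserves monomorphisms and pointwise weak equivalences, and it sends $W$ into $W$. So it is left Quillen [Hir03, Theorem 3.3.20].

Regard $\xi$ as a vertex of $m(1_i,c)$. By $(*)$, it is a weak equivalence exactly when, for every $u:i\to j$, its restriction to $(u,uc)$ represents the presheaf $m(u,-)$ on $(D_j)_\infty$. The condition for $\rho_a\xi$ is the same, for those $u$ that factor through $a$.

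(3) By the proof of (1), $R_i$ contains $1$ and is closed under pullbacks of fibrations. It is also closed under factorisation into a trivial cofibration followed by a fibration. By the retract argument, its anodyne maps are the trivial cofibrations. These are stable under pullback along fibrations, since monomorphisms are, and so are weak equivalences between fibrant objects. All objects are fibrant and cofibrant, so homotopy equivalences and weak equivalences agree. The last claim follows from (2), because $\rho_a$ preserves monomorphisms. ∎

Suppose now that $a:i\to i'$ is an epimorphism of $I$. Then $\mathcal G_{i'}$ is a sieve in $\mathcal G_i$. We regard objects of $\mathcal M_{i'}$ as objects of $\mathcal M_i$ that are empty outside this sieve. This inclusion is the left Quillen functor above, so it preserves weak equivalences.

Let $\mathrm{Gl}(a)$ be the category of triples $(c,m,\xi)$, where $c\in D_{i'}$, $m\in R_i$, and $\xi:y_{i'}c\rightarrowtail m$ is a monomorphism such that $y_{i'}c\to\rho_am$ is a weak equivalence. Morphisms are pairs of maps that commute with $\xi$. A morphism is a *fibration* if both components are, and an *equivalence* if its second component is a weak equivalence. In the latter case, the first component is an equivalence by Lemma 18 and (P2).

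**Lemma 19.** *The category $\mathrm{Gl}(a)$ is a path category with exact projections. Factorisations and sections of trivial fibrations lift along the projection to $D_{i'}$. The projection to $R_i$ is fully faithful on homotopy categories.*

*Proof.* Write $y=y_{i'}$. The terminal object and pullbacks of fibrations are computed componentwise. The induced $\xi$ is a limit of monomorphisms. It is a weak equivalence into $\rho_am$ because it compares two homotopy pullbacks. Stability of trivial fibrations and 2-out-of-6 are clear.

Given $(b,n)\to(c,m)$ and a factorisation $b\xrightarrow{\sim}c'\twoheadrightarrow c$, factor
$$n\sqcup_{yb}yc'\to m$$
as a trivial cofibration into some $m'$, followed by a fibration. Then $yc'\to m'$ is a monomorphism, and $n\to m'$ is a weak equivalence by left properness. By 2-out-of-3, $(c',m')$ is an object. It lifts the factorisation.

Given a trivial fibration $(c',m')\to(c,m)$, any section of $c'\to c$ extends to a section of $m'\to m$, because $yc\to m$ is a cofibration. This proves the first two claims.

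For fullness, let $(b,n)$ and $(c,m)$ be objects and let $f:n\to m$. By Lemma 18(1), there is $g:b\to c$ such that the two maps $yb\to\rho_am$ induced by $f$ and $g$ are homotopic. Extend the homotopy along $yb\rightarrowtail n$. This gives $f'\simeq f$ such that $(g,f')$ is a morphism.

For faithfulness, let $f,g:x\to x'$ have homotopic images in $R_i$. Let $q:E\twoheadrightarrow x$ be the pullback of $Px'$ along $(f,g)$. The image of $q$ in $R_i$ has a section. By fullness, there is $v:x\to E$ such that the image of $qv$ is homotopic to the identity. So $qv$ is an equivalence. Since $fqv\simeq gqv$, we get $f\simeq g$. ∎

## B Proofs

### Proof of Theorem 12

Apply Appendix A to the diagram $\varphi:|X|\to|N|$, indexed by a single arrow $a:0\to1$. Then $\mathcal G_1=|N|$, so $\mathcal M_1$ is the category of contexts of $\widehat N$.

**Step 1: constructors in $\widehat N$.** We claim that the constructors of $\widehat N$ and its reflexivity maps $K.A\to K.A.A.\mathsf{Id}_A$ are weak equivalences in $\mathcal M_1$, and hence in $\mathcal M_0$.

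Each of them has the form $K\times_Bf$, where $f$ is a map of presheaves of sets over the presheaf $B$ of premises. If $K$ is representable, the claim follows from Theorem 1. It therefore holds for $K=y_1n\times L$, with $L$ a simplicial set, whenever $K\to B$ factors through $y_1n$.

Every $K$ receives a pointwise weak equivalence from a cell complex with cells $y_1n\times\partial\Delta[k]\to y_1n\times\Delta[k]$. Since $B$ is discrete, the map from each cell to $B$ factors through $y_1n$. Pullback along a map of presheaves of sets preserves colimits, monomorphisms and pointwise weak equivalences. The claim follows by induction over the cells, using the gluing lemma.

**Step 2: an ambient CwF.** Let $\mathcal K$ be the category of monomorphisms
$$\Gamma=(\Gamma^-\rightarrowtail\Gamma^+),\qquad\Gamma^-\in\mathcal M_1,\quad\Gamma^+\in\mathcal M_0.$$
The monomorphisms of a topos form a quasitopos, and $\mathcal K$ is its slice over the inclusion of the sieve into $1$. So $\mathcal K$ is locally Cartesian closed, with componentwise pullbacks.

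A *universe* is a map $E\to V$ in $\mathcal K$ such that $E^+\to V^+$ is a fibration, together with a type $A$ of $\widehat N$ over $V^-$ and an identification $E^-\cong V^-.A$ over $V^-$. A type over $\Gamma$ is a universe with a map $\chi:\Gamma\to V$, and its terms are the lifts of $\chi$. This makes $\mathcal K$ a CwF. The assignment $\Gamma\mapsto\Gamma^-$ is a pseudomorphism to $\widehat N$, which sends such a type to $A[\chi^-]$.

We give $\mathcal K$ a $T$-structure that this pseudomorphism preserves. Once the universes of the types involved are fixed, the premises of each rule are represented by an object of $\mathcal K$, by local Cartesian closure [LW15]. It therefore suffices to construct the conclusion at that object, over the conclusion chosen in $\widehat N$. All other instances are obtained by re-indexing, and are strictly stable.

**Step 3: formation and introduction.** Over the generic context $\Gamma$ we must factor a map $\Delta\to\Xi$, namely
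$$\Gamma.A\to\Gamma.A.A,\qquad\Gamma\to\Gamma,\qquad\text{or}\qquad\Gamma.A.B\to\Gamma.$$
The model $\widehat N$ provides a factorisation $\Delta^-\to\Xi^-.Z\to\Xi^-$. For an extensional type former its first map is invertible, and we take $\Delta\to\Xi$ itself as the universe.

Otherwise, put $E^-=\Xi^-.Z$ and factor
$$\Delta^+\sqcup_{\Delta^-}E^-\rightarrowtail E^+\twoheadrightarrow\Xi^+$$
as a trivial cofibration followed by a fibration. Then $E^-\to E^+$ is a monomorphism, so $E\to\Xi$ is a universe. The map $\Delta\to E$ is the introduction rule.

By Step 1 and left properness, $\Delta^+\to E^+$ is a weak equivalence. It is a map between fibrations over $\Gamma^+$, and for $=$ even over $(\Gamma.A)^+$ via either projection. By Brown's lemma it remains a weak equivalence after re-indexing. Thus both components of every constructor $c:\Delta\to\Theta$ of $\mathcal K$ are weak equivalences.

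For an intensional type former, $\Delta^-\to E^-$ is a split monomorphism; for $\Sigma$, use the projections and the $\beta$-rule. A pushout of monomorphisms in a topos is a pullback square of monomorphisms, and this property survives re-indexing. So in this case $c^+$ is a monomorphism, and $\Delta^+\cap\Theta^-=\Delta^-$ inside $\Theta^+$.

**Step 4: elimination.** Let $c:\Delta\to\Theta$ be a constructor, let $C$ be a type over $\Theta$, and let $d$ be a term of $C[c]$. Put $F=(\Theta.C)^+$. The model $\widehat N$ supplies $\mathsf{ind}^-$ and $\beta^-$, and we must extend them to the $+$ components. In the extensional case $c$ is invertible, so there is nothing to choose.

In the intensional case, $d^+$ and $\mathsf{ind}^-$ agree on $\Delta^-$. So they define a section of $F\twoheadrightarrow\Theta^+$ over $\Delta^+\cup\Theta^-$. The map $\Delta^+\to\Delta^+\cup\Theta^-$ is a pushout of the trivial cofibration $c^-$. By 2-out-of-3, the inclusion $\Delta^+\cup\Theta^-\to\Theta^+$ is a trivial cofibration. Hence the section extends to $\mathsf{ind}^+$, and the $\beta$-rule holds.

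In the axiomatic case, let $J$ be the $+$ component of the context $\Delta,\ z:C[c],\ z=d$. By Step 3, $J\to\Delta^+$ is a trivial fibration. For $\epsilon\in\{+,-\}$, form the pullback of simplicial mapping spaces
$$\mathrm{Sol}^\epsilon=\mathrm{Map}_{/\Theta^+}(\Theta^\epsilon,F)\times_{\mathrm{Map}_{/\Theta^+}(\Delta^\epsilon,F)}\mathrm{Map}_{/\Delta^+}(\Delta^\epsilon,J).$$
The left leg is a weak equivalence of Kan complexes, because $c^\epsilon$ is a weak equivalence between cofibrant objects. The right leg is a Kan fibration with contractible domain. So both $\mathrm{Sol}^+$ and $\mathrm{Sol}^-$ are contractible.

The restriction $\mathrm{Sol}^+\to\mathrm{Sol}^-$ is a Kan fibration. Indeed, it is a composite of pullbacks of the two pullback-hom maps for
$$(\Theta^-\rightarrowtail\Theta^+,\ F\twoheadrightarrow\Theta^+)\qquad\text{and}\qquad(\Delta^-\rightarrowtail\Delta^+,\ J\twoheadrightarrow\Delta^+\times_{\Theta^+}F).$$
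It is therefore surjective on vertices. A preimage of $(\mathsf{ind}^-,\beta^-)$ is the required pair $(\mathsf{ind}^+,\beta^+)$.

**Step 5: the model $G$.** Call a context of $\mathcal K$ *good* if it is isomorphic to the monomorphism of an object of $\mathrm{Gl}(a)$. Call a type over a good context *good* if the extended context is good. The terminal context is good. Good types are stable under re-indexing between good contexts, by Lemma 19.

Good types are also closed under the type formers. Indeed, for an introduction map $\Delta\to E$ with $\Delta$ good, $E^-$ is representable, $E^+$ is fibrant, and both components are weak equivalences. So $E$ is good by 2-out-of-3.

Let $G$ be the core of the CwF of good contexts and good types. It is a $T$-model. The core of $\widehat N$ is $N$, so $\Gamma\mapsto\Gamma^-$ induces a morphism of $T$-models $p:G\to N$.

The functor $|G|\to\mathrm{Gl}(a)$ is fully faithful and preserves fibrations and their pullbacks. Lemma 19 lifts a factorisation through $p\Gamma.B$ to a factorisation through a fibration over $\Gamma$. This fibration is a universe, and so it defines a good type over $\Gamma$ with image $B$. Sections of trivial fibrations lift by the same lemma.

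Hence the equivalences of $\mathrm{Gl}(a)$ make $|G|$ a path category. By (P5), this is the structure of Theorem 1. It follows that $p$ is lifting and that $\mathrm{Ho}\,G\to\mathrm{Ho}\,R_0$ is fully faithful.

**Step 6: the morphism $e$.** We define a CwF $H$ on $\mathrm{Gl}(1_0)$, whose contexts are trivial cofibrations $\xi:y_0x\to m$ with $m$ fibrant. By Lemma 18(2), restricting $\xi$ to the sieve gives a good context $\Gamma=(y_1\varphi x\rightarrowtail m)$.

A type of $H$ over $\xi$ consists of:

- a type $A$ over $x$;
- a good type $B$ over $\Gamma$ whose image in $N$ is $\varphi A$;
- a trivial cofibration $y_0(x.A)\to(\Gamma.B)^+$ over $\xi$ that restricts to $(\Gamma.B)^-\rightarrowtail(\Gamma.B)^+$.

Terms are sections. These types are stable under re-indexing by Lemma 19. On cores we obtain strict morphisms from $H$ to $X$ and to $G$, which agree over $N$.

The morphism to $X$ is surjective. To lift a type $A$, factor $y_0(x.A)\to m$ as a trivial cofibration followed by a fibration, and use the result as a universe over $\Gamma$. To lift a term, extend $y_0x\to y_0(x.A)\to(\Gamma.B)^+$ along the trivial cofibration $\xi$ to a section over $m$.

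Since $X$ is cellular, this surjection has a section. Composing it with the morphism to $G$ gives $e:X\to G$ with $pe=\varphi$, together with a natural weak equivalence $y_0x\to(ex)^+$. So $e$ is exact, and the composite
$$\mathrm{Ho}\,X\to\mathrm{Ho}\,G\to\mathrm{Ho}\,R_0$$
is an equivalence by Lemma 18(1). The second functor is fully faithful, so $e$ is a weak equivalence.

**Step 7: size.** So far the universes form a proper class. Start with the set of universes used by $e$. Close it, in countably many stages, under Step 3 and under chosen solutions of (L1). Keep only the types whose universes lie in the resulting set, and keep all their terms. This gives a small $T$-model through which $e$ factors. It is a full subcategory of $G$ closed under factorisations, so the conclusions of Steps 5 and 6 still hold. ∎

### Proof of Proposition 15

Let $D:I\to\mathsf{PathCat}$ be a small diagram. By Lemma 18, the categories $R_i$ form a diagram of tribes. The categories $\mathrm{Gl}(1_i)$ form a diagram of path categories, via $(c,m,\xi)\mapsto(ac,\rho_am,\rho_a\xi)$. The projections
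$$D_i\leftarrow\mathrm{Gl}(1_i)\to R_i$$
are strictly natural in $i$.

On homotopy categories, the right projection is fully faithful by Lemma 19. It is essentially surjective because every $y_ic$ has a fibrant replacement. The maps $\xi$ identify it with the left projection followed by the equivalence $\mathrm{Ho}\,D_i\simeq\mathrm{Ho}\,R_i$. So both projections are weak equivalences.

To make the categories small, choose one object of $\mathrm{Gl}(1_i)$ over each object of each $D_i$. In countably many stages, close these objects under the projections, the transition functors, and chosen terminal objects, pullbacks of fibrations and factorisations. The resulting full subcategories are small path categories and small tribes, respectively. They contain path objects, so their homotopy categories are unchanged up to equivalence. ∎
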